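\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\JSp}{\operatorname{Sp}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Trivial Summands of Specht Modules and an Element of Order Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Hemmer's theorem that, in characteristic $2$, only Specht modules labelled by hooks can have a trivial direct summand.  The original proof depends on the KLR grading and on Hudak's computation of graded homomorphisms.  Ours needs only the standard basis theorem and the description of the dual of a Specht module.  The obstruction comes from a single permutation of order four.
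\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a field of characteristic $2$, and for $\lambda\vdash n$ write $\JSp^\lambda$ for James's Specht module \cite{James} for the symmetric group $\Sn$ over $\F$.  Every one-dimensional $\F\Sn$-module is trivial, and we ask when this module splits off from $\JSp^\lambda$.

For hooks the answer is due to Murphy \cite{Murphy}, and Donkin and Geranios \cite{DonkinGeranios} later found all the indecomposable summands in that case.  For a general partition, Collins and Dodge \cite{CollinsDodge} reduced the problem to the parity of a sum of coefficients in the standard basis.  Dodge and Van Vlack \cite{DodgeVanVlack} computed this parity for the family $(k,3,3)$.  The problem was then settled by Hemmer.

\begin{theorem}[{\cite[Theorem~1.1]{Hemmer}}]\label{thm:main}
Suppose that $\operatorname{char}\F=2$.  If $\JSp^\lambda$ has a direct summand of dimension one, then $\lambda$ is a hook.
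\end{theorem}

Hemmer's argument, the only earlier one we know, takes place in the cyclotomic KLR algebra.  It combines the graded Specht modules and graded duality of Kleshchev--Mathas--Ram \cite{KMR} with a theorem of Hudak on graded homomorphisms (see \cite[Proposition~2.1]{Hemmer}) to show that, for a nonhook, the degrees of the maps $\F\to\JSp^\lambda$ and $\JSp^\lambda\to\F$ cannot add up to zero.  In this note we give a proof that uses no grading.

There are three steps.  Let $g\in\Sn$ be a product of $\lfloor n/2\rfloor$ disjoint transpositions, and put
\[
b(\lambda):=\lambda_2+\lambda_4+\lambda_6+\cdots.
\]
First, a comparison of leading terms shows that when $b(\lambda)$ is odd, every $g$-fixed vector of the \emph{integral} Specht module lies in the image of $1+g$.  Second, a nonhook with a trivial summand would have $b(\lambda)$ odd and $n\equiv0$ or $1\pmod4$, so that $g=c^2$ for some permutation $c$.  Third, these two facts force every $c$-fixed vector of $\JSp^\lambda$ into the image of $1+c$, which rules out a trivial summand.

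The first step has a well-known counterpart for the Kazhdan--Lusztig basis.  The longest element of $\Sn$, which is conjugate to $g$, permutes that basis up to sign, by work of Berenstein--Zelevinsky \cite{BZ} and Stembridge \cite{Stembridge}.  Gossow and Yacobi \cite{GossowYacobi} obtain such statements, up to lower terms, for other permutations.  We do not use these results, since the version we need can be read off from polytabloids.  Exchanging consecutive entries so that only domino tableaux remain fixed is also a familiar device; see \cite{Stanley}.  The second step rests on a special case of James's criterion for a trivial submodule, applied to both $\lambda$ and $\lambda'$ as in \cite{CollinsDodge,Hemmer}.

The resulting classification is recalled in Corollary~\ref{cor:classification}.

\section{Integral Specht modules and an involution}

Permutations act on the left, on the entries of tableaux.  For a $\lambda$-tableau $t$ with tabloid $\{t\}$ and column group $C_t$, put
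\[
\kappa_t:=\sum_{\sigma\in C_t}\sgn(\sigma)\sigma,
\qquad
e_t:=\kappa_t\{t\}.
\]
Then $\sigma e_t=e_{\sigma t}$ for all $\sigma\in\Sn$, and $\sigma e_t=\sgn(\sigma)e_t$ for $\sigma\in C_t$.  Let $V$ be the $\Z$-span of the polytabloids $e_t$ in the free abelian group on the $\lambda$-tabloids.  Their $\F$-span in the permutation module $M^\lambda$ over $\F$ is $\JSp^\lambda$.

The proof of Theorem~\ref{thm:main} quotes just two results.  The standard basis theorem \cite[Section~8]{James} says that the $e_t$ with $t$ standard form a $\Z$-basis of $V$ and an $\F$-basis of $\JSp^\lambda$.  In particular, $\JSp^\lambda\cong\F\otimes_\Z V$.  The duality theorem \cite[Theorem~8.15]{James} says that $(\JSp^\lambda)^*\cong\JSp^{\lambda'}\otimes\sgn$, which in characteristic $2$ reads
\begin{equation}\label{eq:dual}
(\JSp^\lambda)^*\cong\JSp^{\lambda'}.
\end{equation}

We use James's total order on tabloids: $\{s\}<\{t\}$ if the largest number lying in different rows of $\{s\}$ and $\{t\}$ is nearer the top in $\{s\}$.  The \emph{leading term} of a nonzero element of $V$ is its largest tabloid together with the coefficient of that tabloid.  If $t$ increases down its columns and $1\ne\sigma\in C_t$, then the largest number moved by $\sigma$ is nearer the top in $\sigma t$ than in $t$.  Hence
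\begin{equation}\label{eq:leading}
\text{$e_t$ has leading term $\{t\}$ whenever $t$ increases down its columns.}
\end{equation}

Divide the numbers $1,\ldots,n$ into the \emph{pairs}
\[
\{n-1,n\},\quad\{n-3,n-2\},\quad\ldots,
\]
leaving $1$ unpaired if $n$ is odd.  From now on, $g$ is the involution that exchanges the two members of every pair.

In a standard tableau $t$, call a pair \emph{horizontal} if it lies in one row, \emph{vertical} if it lies in one column, and \emph{separated} otherwise.  Let $v(t)$ be the number of vertical pairs, and let $t^*$ be obtained from $t$ by exchanging the members of every separated pair.  Exchanging consecutive numbers that share neither a row nor a column preserves standardness, so $t^*$ is standard.  Each pair occupies the same two nodes in $t^*$ as in $t$, so $t^{**}=t$.

\begin{lemma}\label{lem:leading}
For a standard $\lambda$-tableau $t$, the leading term of $ge_t$ is $(-1)^{v(t)}\{t^*\}$.  If $t^*=t$, then $v(t)\equiv b(\lambda)\pmod2$.
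\end{lemma}

\begin{proof}
Let $s$ be obtained from $t^*$ by exchanging the members of every horizontal pair.  Then $\{s\}=\{t^*\}$.  Also $s$ increases down its columns, since each exchange involves consecutive numbers in different columns.  To pass from $s$ to $gt$ we exchange the vertical pairs, that is, we apply $v(t)$ transpositions from $C_s$.  Thus
\[
ge_t=e_{gt}=(-1)^{v(t)}e_s,
\]
and \eqref{eq:leading} gives the first assertion.

If $t^*=t$, there are no separated pairs.  Count the $b(\lambda)$ entries in the even-numbered rows.  A vertical pair occupies adjacent nodes and contributes one.  A horizontal pair contributes zero or two.  An unpaired $1$ is in the first row and contributes nothing.
\end{proof}

\begin{proposition}\label{prop:fixed}
If $b(\lambda)$ is odd, then every $u\in V$ with $gu=u$ belongs to $(1+g)V$.
\end{proposition}

\begin{proof}
We may assume $u\ne0$, and we use induction on its leading tabloid.  Write $u=\sum_s a_se_s$ in the standard basis.  The $e_s$ have distinct leading tabloids, so the leading term of $u$ is $a_t\{t\}$, where $\{t\}$ is largest subject to $a_t\ne0$.  By Lemma~\ref{lem:leading} the $ge_s$ also have distinct leading tabloids, so the leading term of $gu$ is $(-1)^{v(s)}a_s\{s^*\}$ for some $s$ with $a_s\ne0$.  Since $gu=u$, we obtain
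\[
s=t^*,\qquad a_t=(-1)^{v(s)}a_s.
\]
If $t^*=t$, then $v(t)$ is odd by Lemma~\ref{lem:leading}, and $a_t=-a_t$, which is impossible for a nonzero integer.  Since $a_{t^*}\ne0$, it follows that $\{t^*\}<\{t\}$.  Therefore $(1+g)e_t$ has leading term $\{t\}$.  The vector
\[
u-a_t(1+g)e_t
\]
is fixed by $g$, and it is zero or has a smaller leading tabloid than $u$.  It lies in $(1+g)V$ by induction, and hence so does $u$.
\end{proof}

\section{The calculation modulo four}

In this section $\lambda=(\lambda_1,\ldots,\lambda_h)$ is a nonhook with $h$ nonzero parts, so $\lambda_2\ge2$.  The following lemma is part of \cite[Theorem~24.4]{James}.  For completeness we include James's argument.

\begin{lemma}\label{lem:james}
If $\JSp^\lambda$ contains a nonzero $\Sn$-fixed vector, then $\lambda_1,\ldots,\lambda_{h-1}$ are odd and $\lambda_1\equiv3\pmod4$.
\end{lemma}

\begin{proof}
Since $\Sn$ is transitive on tabloids, $\JSp^\lambda$ contains the sum $f_\lambda$ of all $\lambda$-tabloids.  For $i<h$ and $1\le r\le\lambda_{i+1}$, let $\psi$ be the homomorphism on $M^\lambda$ that sends a tabloid to the sum of all tabloids obtained from it by moving $r$ entries from row $i+1$ to row $i$.  Each term of $\psi\{t\}$ has two entries from one column of $t$ in row $i$.  It is therefore fixed by a transposition in $C_t$, and so is killed by $\kappa_t$.  Hence $\psi$ vanishes on $\JSp^\lambda$.

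Every tabloid of the new shape occurs $\binom{\lambda_i+r}{r}$ times in $\psi f_\lambda$, so this number is even.  Taking $r=1$ shows that $\lambda_i$ is odd.  Taking $i=1$ and $r=2$ then gives $\lambda_1\equiv3\pmod4$.
\end{proof}

\begin{proposition}\label{prop:parity}
If the nonhook Specht module $\JSp^\lambda$ has both a trivial submodule and a trivial quotient, then $b(\lambda)$ is odd and $n\equiv0$ or $1\pmod4$.
\end{proposition}

\begin{proof}
By \eqref{eq:dual}, Lemma~\ref{lem:james} applies to both $\lambda$ and $\lambda'$.  In particular, $h=\lambda'_1\equiv3\pmod4$.  Thus
\[
b(\lambda)=\lambda_2+\lambda_4+\cdots+\lambda_{h-1}
\]
is a sum of an odd number of odd terms, and is odd.  By symmetry, $b(\lambda')=\sum_i\lfloor\lambda_i/2\rfloor$ is odd as well.  The number of odd parts of $\lambda$ is $h-1$ or $h$, so
\[
n=2b(\lambda')+h-1\equiv0
\qquad\text{or}\qquad
n=2b(\lambda')+h\equiv1\pmod4.\qedhere
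\]
\end{proof}

\section{Obstruction from an element of order four}

When $n\equiv0$ or $1\pmod4$, the involution $g$ is a product of an even number of disjoint transpositions.  Grouping them in twos and using $(i\;j)(k\;l)=(i\;k\;j\;l)^2$, we obtain a product $c$ of disjoint $4$-cycles with $c^2=g$.

\begin{proposition}\label{prop:four}
Let $\lambda\vdash n$, with $b(\lambda)$ odd and $n\equiv0$ or $1\pmod4$.  Then every $c$-fixed vector of $\JSp^\lambda$ belongs to $(1+c)\JSp^\lambda$.
\end{proposition}

\begin{proof}
The assertion is that the kernel of $1+c$ is contained in its image.  Kernels and images commute with extension of the field, so we may take $\F=\F_2$ and $\JSp^\lambda=V/2V$.

Let $f\in V$ represent a $c$-fixed vector, so that $cf=f+2y$ for some $y\in V$.  Applying $c$ again gives
\[
(1+g)f=2\bigl(f+(1+c)y\bigr).
\]
The left side is fixed by $g$ and $V$ is torsion-free, so $f+(1+c)y$ is fixed by $g$.  By Proposition~\ref{prop:fixed}, it equals $(1+c^2)x$ for some $x\in V$.  Hence
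\[
f\equiv(1+c)y+(1+c)^2x\pmod{2V}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\lambda$ is a nonhook and that $\JSp^\lambda=\F f\oplus W$ as $\F\Sn$-modules, with $f\ne0$.  The module $\F f$ is trivial, so Propositions~\ref{prop:parity} and~\ref{prop:four} give $f\in(1+c)\JSp^\lambda$.  But $(1+c)f=0$, so $(1+c)\JSp^\lambda\subseteq W$.  This is a contradiction.
\end{proof}

As in \cite[Corollary~4.2]{Hemmer}, the full list of trivial summands now follows from the hook case.

\begin{corollary}\label{cor:classification}
In characteristic $2$, the Specht modules of dimension greater than one that have a trivial summand are exactly those of the form $\JSp^{(n-r,1^r)}$ with $0<r<n-1$, where $r$ is even and both $n$ and $\binom{n-1}{r}$ are odd.
\end{corollary}

\begin{proof}
Only hooks can occur, by Theorem~\ref{thm:main}.  For these the stated criterion is \cite[Theorem~5.5]{Murphy}.
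\end{proof}

\begin{remark}
The nonhook hypothesis enters only through the choice $r=2$ in Lemma~\ref{lem:james}.  For the hook $(5,1,1)$, which does have a trivial summand, $b(\lambda)$ is odd and Proposition~\ref{prop:fixed} still applies.  However, $g\in\mathfrak S_7$ is an odd permutation, so it has no square root.
\end{remark}

\begin{remark}
Hemmer \cite[Remark~4.4]{Hemmer} asks for a direct reason why the Collins--Dodge coefficient sum vanishes.  Let $\lambda$ be a nonhook for which $f_\lambda\in\JSp^\lambda$ and there is a nonzero homomorphism $p:\JSp^\lambda\to\F$.  Since $\Sn$ permutes the polytabloids transitively, we may scale $p$ to take the value $1$ on all of them.  The coefficient sum of $f_\lambda$ in the standard basis is then $p(f_\lambda)$.  Propositions~\ref{prop:parity} and~\ref{prop:four} show that $f_\lambda=z+cz$ for some $z\in\JSp^\lambda$.  The two terms have the same coefficient sum, and so they cancel modulo $2$.
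\end{remark}

\end{document}
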